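\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\dist}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{Inflation factors of self-similar Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the numbers $\theta>1$ for which some Delone set satisfies $\Lambda=\theta\Lambda+F$ with $F$ finite. Bandt and Meyer conjectured that $\theta$ must be a Pisot number and $\Lambda$ a Meyer set. We disprove both assertions in every dimension and describe what replaces them. On the line, $\theta$ is a Perron number whose other conjugates have modulus at most $\theta/2+4$. Conversely, every algebraic integer $\theta>1$ of degree $p$ whose other conjugates have modulus at most $c_p\theta$ occurs, and hence so do all large powers of every Perron number. A solution on the line is a Meyer set exactly when $\theta$ is a Pisot number. In every dimension $\theta$ is algebraic.
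\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a {\it Delone set} in $\mr^d$, that is, a uniformly discrete and relatively dense set. It is of {\it finite type} if bounded subsets of $\Lambda-\Lambda$ are finite, and it is a {\it Meyer set} if $\Lambda-\Lambda$ is uniformly discrete. It is {\it linearly repetitive} if there is a constant $C$ such that, for $r\geq1$, each of its patterns of radius $r$ appears in each ball of radius $Cr$. We are interested in the Delone solutions of
\begin{equation}\label{eq}
\Lambda=\theta\Lambda+F,
\end{equation}
where $F\subset\mr^d$ is finite and the {\it inflation factor} $\theta>1$ is real. The translates $\theta\Lambda+f$ are allowed to intersect.

An algebraic integer $\theta>1$ is a {\it Perron number} if its other conjugates have modulus less than $\theta$, and a {\it Pisot number} if they have modulus less than $1$. Two families of solutions of \eqref{eq} are classical.

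\begin{itemize}
\item When $\theta$ is an integer, $\mz^d$ is a solution with $F=\{0,\dots,\theta-1\}^d$.
\item When $\theta$ is a Pisot number and $m\geq\theta$ is an integer, the finite sums $\sum_{i\geq0} f_i\theta^i$ with coefficients in $F=\{-m,\dots,m\}$ form a solution on the line, and this solution is a Meyer set.
\end{itemize}

{\it The question we settle here is the conjecture of Bandt and Meyer \cite{BM}: if a Delone set $\Lambda$ satisfies \eqref{eq}, must $\theta$ be a Pisot number, and must $\Lambda$ be a Meyer set?}
\medskip

Partial answers are given in \cite{BM}. Using a theorem of Feng \cite{Fe}, it is shown there that $\theta$ is a Pisot number when $\theta<2$, and more generally when $F$ contains an arithmetic progression with more than $\theta$ terms. It is also shown that $\Lambda$ is a Meyer set when $\theta$ is a Pisot unit and $\Lambda$ lies in a suitable ring of algebraic integers. For self-similar tilings of finite type with several prototiles, the real inflation factors are the Perron numbers (see \cite{Li}, \cite{Th}, and \cite{LS} for the Meyer property). That theory does not decide the conjecture, because \eqref{eq} allows only one kind of point and does not assume finite type.

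Both assertions of the conjecture turn out to be false. There is a linearly repetitive counterexample on the line with $\theta=4+2\sqrt2$, and there is one for every large power of every Perron number that is not a Pisot number. What restricts $\theta$ on the line is the size of its other conjugates {\it relative to $\theta$}: a bound proportional to $\theta$ is necessary and, with a smaller constant depending on the degree, sufficient. We also prove that on the line the two assertions of the conjecture are equivalent for each solution.

Our treatment of the Meyer property draws on the work of Cortez, Gambaudo and Maass \cite{CGM} on rotation factors of minimal $\mz^d$-actions. They decompose return vectors along a nested sequence of Delone sets. When the patches around the points of a given level are identical, the contributions of different levels can be chosen independently, and this forces a series of lengths to converge. In the other direction, convergence of the series yields a continuous map. Equation \eqref{eq} provides such a sequence, namely the sets $\theta^n\Lambda$ with the patches $\theta^nF$. We apply their scheme to characters, which decides the Meyer property. A similar series, defined by Galois conjugation, is used to bound the conjugates of $\theta$. The counterexamples come from substitutions.

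Section \ref{comb} develops the combinatorics of this hierarchy. Our result (Theorem \ref{theorem}) is stated and proved in Section \ref{main}.

\section{Combinatorics of self-similar Delone sets}\label{comb}

We first fix notation. Let $\Lambda\subset\mr^d$ be a Delone solution of \eqref{eq}. Translating $\Lambda$ by $c$ translates $F$ by $(1-\theta)c$, so we assume from now on that $0\in F$. Put
$$A_0=\{0\},\qquad A_k=F+\theta F+\dots+\theta^{k-1}F,\qquad
K=\Big\{\sum_{i\geq1}\theta^{-i}f_i\ :\ f_i\in F\Big\}.$$
The sets $A_k$ increase, $K$ is compact and contains $0$, and
$$\Lambda=\theta^k\Lambda+A_k,\qquad A_{j+k}=\theta^kA_j+A_k,\qquad \theta^kK=A_k+K.$$
Balls $B(x,r)$ are closed. Let $R$ be the diameter of $K$, let $\Lambda_*$ be the finite set $\Lambda\cap B(0,R+1)$, and let $V$ be the $\mq(\theta)$-vector space spanned by $F$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] $\Lambda\cap B(0,\theta^k)\subseteq\theta^k\Lambda_*+A_k$, and $(\#A_k)^{1/k}\to\theta^d$.
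\item[(ii)] $\Lambda\subseteq V$.
\item[(iii)] The interior of $K$ is dense in $K$, and $\Leb(\partial K)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The inclusion holds because $A_k\subseteq B(0,\theta^kR)$. With relative density it gives $\#A_k\geq c\,\theta^{dk}$. A translate of $A_k$ lies in the uniformly discrete set $\Lambda$, so $\#A_k\leq C\theta^{dk}$.

(ii) Given $\lambda_0\in\Lambda$, choose $\lambda_i\in\Lambda$ with $\lambda_i\in\theta\lambda_{i+1}+F$. Then $\lambda_k\in\Lambda_*$ for large $k$, so $\lambda_j=\lambda_k$ for some $j<k$. Thus $(1-\theta^{k-j})\lambda_j\in A_{k-j}$, and both $\lambda_j$ and $\lambda_0$ lie in $V$.

(iii) The closed set $\Lambda+K$ contains every $\theta^{-k}\Lambda$, so it is $\mr^d$. By Baire's theorem, $\inte K$ contains a ball of some radius $\rho>0$. For every $k$, a point $x\in K$ lies in a set $\theta^{-k}(a+K)\subseteq K$ with $a\in A_k$. Hence $B(x,\theta^{-k}R)\cap\inte K$ contains a ball of radius $\theta^{-k}\rho$. It follows that $\inte K$ is dense in $K$ and that $\partial K$ has no Lebesgue density point.
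\end{proof}

The {\it return vectors} of the hierarchy are the elements of
$$\Gamma=\bigcup_{k\geq0}(A_k-A_k).$$
Since $\Gamma\subseteq\Lambda-\Lambda$, the point $0$ is isolated in $\Gamma$. A {\it contact} is an element of $\Gamma\cap(K-K)$. If $\Lambda$ is of finite type, there are finitely many contacts. We shall see that on the line this is always so. The first step uses a maximality argument that goes back to Zerner \cite{Ze}.

\begin{lem}\label{overlap}
If $z$ is an accumulation point of $\Gamma$, then $(z+K)\cap\inte K=\emptyset$.
\end{lem}

\begin{proof}
Choose $k$ and $a\in A_k$ so that $P=(A_k-a)\cap B(0,R)$ has the largest possible cardinality. This is possible because $0$ is isolated in $\Gamma$. By maximality,
\begin{equation}\label{max}
(A_{j+k}-\theta^kb-a)\cap B(0,R)=P\qquad\text{for all $j$ and all } b\in A_j .
\end{equation}

Suppose that $z+K$ meets $\inte K$. Then there are $m$ and $b_0\in A_m$ such that $y+\theta^{-m}(b_0+K)\subseteq K$ for all $y$ in a neighborhood of $z$. Take such a $y$ in $\Gamma$, write $y=c-c'$ with $c,c'\in A_j$, and put $b=\theta^mc+b_0\in A_{j+m}$. We have
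$$\theta^kb+a\ \in\ \theta^k(b+K)\ \subseteq\ \theta^{m+k}(c'+K)\ =\ \theta^{m+k}c'+A_{m+k}+K .$$
So $\theta^kb+a=\theta^{m+k}c'+a'+x$ with $a'\in A_{m+k}$ and $x\in K$. Since $\theta^{m+k}c'+a'\in A_{j+m+k}$, \eqref{max} gives $-x\in P$. Therefore $\theta^{m+k}y$ belongs to the finite set $A_{m+k}-P-a-\theta^kb_0$, and $z$ is not an accumulation point.
\end{proof}

When $K$ is an interval, the next result is due to Feng \cite{Fe} (see also \cite{HHR}), and Step 3 below follows his argument. For translates that tile the line without overlap, compare \cite{LW}. Here $K$ may have a fractal boundary and its translates may overlap.

\begin{prop}\label{line}
If $d=1$, there are finitely many contacts.
\end{prop}

\begin{proof}
After a translation and a dilation, $\min F=0$ and $\max F=\theta-1$. Then $\{0,1\}\subseteq K\subseteq[0,1]$, and it is enough to show that $\Gamma\cap(-1,1)$ is finite. Since $\theta^kK=A_k+K$, we have:
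\begin{equation}\label{hull}
\text{if } x+1\in\theta^kK,\text{ then } A_k\cap[x,x+1]\neq\emptyset .
\end{equation}

{\it Step 1: Each $y\in\Gamma\cap(0,1)$ belongs to a set $Q\subseteq[-1,2]$ such that $0\in Q$, $Q-Q\subseteq\Gamma$ and $[0,2]\subseteq Q+K$.}

For large $m$ the set $\theta^mK$ contains an interval of length $4$. By \eqref{hull}, it contains $b+[0,3]$ for some $b\in A_m$. Write $y=c-c'$ with $c,c'\in A_j$. As $0\leq c'\leq\theta^j$, the interval $\theta^jb+c'+[0,2]$ lies in $\theta^{m+j}K$. We take $Q=(A_{m+j}-\theta^jb-c')\cap[-1,2]$.
\medskip

{\it Step 2: $\Gamma$ has no accumulation point in $(-1,1)$.}

Otherwise, since $\Gamma=-\Gamma$ and $0$ is isolated, there are $y_n\in\Gamma\cap(0,1)$ with $y_n\to z\in(0,1)$ and $y_n\neq z$. The corresponding sets $Q_n$ are uniformly separated. Along a subsequence,
$$Q_n=\{q_i+t_{i,n}\ :\ 1\leq i\leq N\},\qquad t_{i,n}\to0,$$
and each difference $t_{i,n}-t_{j,n}$ vanishes either for all $n$ or for none. Group together the indices with the same displacement. For a group $\alpha$, call this displacement $t_{\alpha,n}$ and put $S_\alpha=\bigcup_{i\in\alpha}(q_i+K)$.

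If $i$ and $j$ are in different groups, then $q_j-q_i$ is an accumulation point of $\Gamma$. By Lemma \ref{overlap}, $q_j+K$ misses $q_i+\inte K$. In particular, by Lemma \ref{basic}(iii), the sets $S_\alpha$ are disjoint up to measure zero.

Let $x<x'$ be points of $[0,2]$ with $x\in q_i+\inte K$ and $x'\in q_j+\inte K$, where $i\in\alpha$, $j\in\beta$ and $\alpha\neq\beta$. A neighborhood of $x$ lies in $S_\alpha$ and misses the other sets $S_\gamma$. The same holds for $x'$ and $S_\beta$. For large $n$, the covering property of $Q_n$ therefore gives
\begin{align*}
x'-x&\leq\sum_\gamma\Leb\big((S_\gamma+t_{\gamma,n})\cap[x,x']\big)\\
&=\sum_\gamma\Leb\big(S_\gamma\cap[x,x']\big)+t_{\alpha,n}-t_{\beta,n}
\ \leq\ x'-x+t_{\alpha,n}-t_{\beta,n}.
\end{align*}
Hence $t_{\alpha,n}\geq t_{\beta,n}$.

The translates $K$ and $z+K$ have displacements $0$ and $y_n-z$, so they belong to different groups. Taking $x\in\inte K$ near $0$ and $x'\in z+\inte K$, we get $y_n\leq z$ for large $n$. Taking $x\in z+\inte K$ near $z$ and $x'\in\inte K$ near $1$, we get $y_n\geq z$ for large $n$. This contradicts $y_n\neq z$.
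\medskip

{\it Step 3: $\Gamma\cap(-1,1)$ stays away from $\pm1$.}

Choose $\epsilon>0$ such that $\theta\epsilon$ is smaller than $1$ and than all distances between distinct points of $F$. By Step 2, $\Gamma_0=\Gamma\cap[-1+\epsilon,1-\epsilon]$ is finite. Let $\kappa<1$ be the largest modulus of a point of $(\theta\Gamma_0+F-F)\cap(-1,1)$.

A point of $\Gamma\cap(-1,1)$ is the last term of a chain in $\Gamma$ of the form $z_0=0$, $z_{i+1}=\theta z_i+\delta_i$, with $\delta_i\in F-F$. All terms lie in $(-1,1)$, because $|z_i|\geq1$ implies $|z_{i+1}|\geq1$. If $z_i\in\Gamma_0$, then $|z_{i+1}|\leq\kappa$. If $z_i>1-\epsilon$, then $z_{i+1}<1$ forces $\delta_i=1-\theta$. In that case $1-z_{i+1}=\theta(1-z_i)$, so $0<z_{i+1}<z_i$. The case $z_i<-1+\epsilon$ is symmetric. By induction $\Gamma\cap(-1,1)\subseteq[-\kappa,\kappa]$, and this set is finite by Step 2.
\end{proof}

We return to an arbitrary dimension and count the points of $A_k$. The finite automaton used below is a standard tool for numeration systems (see \cite{Fr}).

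\begin{prop}\label{growth}
The number $\theta$ is algebraic. If there are finitely many contacts, or if $\theta$ has no conjugate of modulus $1$, then $\theta$ is an algebraic integer and its conjugates have modulus at most $\theta$.
\end{prop}

\begin{proof}
The {\it value} of a word $f_1\dots f_k$ over $F$ is $\sum_i\theta^{k-i}f_i\in A_k$. Suppose that two words of length $k$ have the same value, and let $\delta_i\in F-F$ be the differences of their letters. We call {\it carries} the vectors
\begin{equation}\label{carry}
z_j=\sum_{i\leq j}\theta^{j-i}\delta_i=-\sum_{i>j}\theta^{j-i}\delta_i,\qquad 0\leq j\leq k,
\end{equation}
obtained from all such pairs of words.

$\bullet$ {\it Assume that the set of carries is finite.} The pairs of words of equal length and equal value are recognized by the finite automaton whose states are the carries, whose transitions are $z\mapsto\theta z+f-f'$, and whose initial and final state is $0$. Regular languages are closed under intersection, projection and complement. So the words that are lexicographically least among those of the same length and value form a regular language. It has $\#A_k$ words of length $k$. By Lemma \ref{basic}(i), $\theta^d$ is the spectral radius of the adjacency matrix of a trim deterministic automaton for this language. This matrix has non negative integer entries, so $\theta^d$ and all its conjugates are eigenvalues. Thus $\theta$ is an algebraic integer with no conjugate of larger modulus.

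$\bullet$ {\it It remains to see when the set of carries is finite.} By \eqref{carry}, carries are contacts, which settles the case of finitely many contacts. For the other cases, choose a basis of $V$ in which $F$ has coordinates in $\mz[\theta]$.

Suppose that $\theta$ is transcendental, and that these coordinates are polynomials of degree at most $D$. By the first sum in \eqref{carry}, a coordinate of a carry is an integer polynomial, each coefficient of which is a sum of at most $D+1$ bounded terms. By the second sum, it has no term of degree $D$ or more. So there are finitely many carries and $\theta$ is algebraic, a contradiction.

Suppose finally that $\theta$ has no conjugate of modulus $1$, and let $v$ be a place of $\mq(\theta)$. The coordinates of the carries are bounded at $v$: use the first sum if $|\theta|_v\leq1$ and the second if $|\theta|_v>1$. The bound is $1$ at all but finitely many places. A subset of a number field with these properties is finite.
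\end{proof}

We now sum a conjugate of the return vectors along the hierarchy. Let $\tau:\mq(\theta)\to\mc$ be an embedding and put $\theta'=\tau(\theta)$. An additive map $\varphi:V\to\mc$ is {\it $\tau$-linear} if $\varphi(tv)=\tau(t)\varphi(v)$ for $t\in\mq(\theta)$.

\begin{prop}\label{conj}
Assume that there are finitely many contacts, that $|\theta'|>1$, and that $\varphi\neq0$ is $\tau$-linear. There are a map $g:\bigcup_k\theta^kK\to\mc$ with $g(0)=0$ and a constant $C$ such that:
\begin{itemize}
\item[(i)] $g(\theta x)=\theta'g(x)$, and $g(a+x)=\varphi(a)+g(x)$ for $a\in\bigcup_kA_k$ and $x\in K$;
\item[(ii)] $|g(x)-g(y)|\leq C(|x-y|+1)$ if the segment $[x,y]$ lies in some $\theta^kK$;
\item[(iii)] $g$ is not constant on any ball of positive radius contained in $K$.
\end{itemize}
\end{prop}

\begin{proof}
Define $g$ on $K$ by the absolutely convergent series
$$g\Big(\sum_{i\geq1}\theta^{-i}f_i\Big)=\sum_{i\geq1}\theta'^{-i}\varphi(f_i).$$
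If two expansions represent the same point, their $k$-th partial sums differ by $\theta^{-k}z_k$, where $z_k$ is a contact. Since $\theta'^{-k}\varphi(z_k)\to0$, the map $g$ is well defined. It is continuous because $K$ is a quotient of the compact space $F^{\mn}$. The formula $g(\theta^kx)=\theta'^kg(x)$ extends it consistently to each $\theta^kK$, and (i) follows.

A segment of length at most $1$ in $\theta^kK$ is covered by a bounded number of sets $a+K$ with $a\in A_k$. Its image is connected and is covered by a bounded number of translates of $g(K)$, so it has bounded diameter. This gives (ii).

A ball in $K$ contains a set $\theta^{-k}(a+K)$ with $a\in A_k$. If $g$ is constant there, then $g=0$ on $K$ by (i). Then $\varphi(f)=\theta'g(f/\theta)=0$ for all $f\in F$, which is excluded.
\end{proof}

We end this section with a way to produce solutions. It uses substitutions whose fixed point is covered by overlapping copies of one word. Infinite words with this property at many scales were studied by Marcus and Monteil \cite{MM}.

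\begin{lem}\label{subst}
Let $\sigma$ be a primitive substitution on $\{0,\dots,s\}$ and let $\theta>1$. Let $L$ be an additive function on words with $L(i)>0$ and $L(\sigma(i))=\theta L(i)$ for each letter $i$. Assume that $W=\sigma(0)$ satisfies:
\begin{itemize}
\item $W$ begins with $00$ and ends with $0$;
\item each $\sigma(i)$ is a prefix of $W$, and $W$ is a prefix of each $\sigma(i)\sigma(j)$.
\end{itemize}
Then \eqref{eq} has a linearly repetitive Delone solution in $\mr$, with
$$F=\{L(w)\ :\ w\text{ is a prefix of $W$, possibly empty, and } w\neq W\}.$$
\end{lem}

\begin{proof}
The two-sided word $\omega=\lim_k\sigma^k(0).\sigma^k(0)$ is fixed by $\sigma$. It belongs to the subshift of $\sigma$, since $00$ occurs in $W$, so it is linearly recurrent \cite{DHS}. Tile the line by consecutive intervals of lengths $L(\omega_n)$, the one of index $0$ starting at the origin. The set $\Lambda$ of endpoints is a linearly repetitive Delone set.

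The points of $\theta\Lambda$ are the starting points of the blocks $\sigma(\omega_n)$. Each block is a prefix of $W$, so $\Lambda\subseteq\theta\Lambda+F$. A full copy of $W$ starts at each of these points, so $\theta\Lambda+F\subseteq\Lambda$.
\end{proof}

\section{Main results}\label{main}

Write $\dist{t}$ for the distance from $t\in\mr$ to $\mz$. By analogy with \cite{CGM}, for $\xi\in\mr^d$ we define the {\it $\xi$-length} of the $n$-th level of the hierarchy by
$$l_n(\xi)=\max_{f\in F}\dist{\theta^n\langle\xi,f\rangle}.$$
The series of these lengths governs the last part of our theorem.

\begin{teo}\label{theorem}
Let $d\geq1$ and $\theta>1$.
\begin{itemize}
\item[(i)] For each $p\geq1$ there is $c_p>0$ with the following property. If $\theta$ is an algebraic integer of degree $p$ whose other conjugates have modulus at most $c_p\theta$, then there are a finite set $F$ and a linearly repetitive Delone set $\Lambda$ in $\mr^d$ with $\Lambda=\theta\Lambda+F$.
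\end{itemize}
Conversely, let $\Lambda\subset\mr^d$ be any Delone set with $\Lambda=\theta\Lambda+F$ and $F$ finite.
\begin{itemize}
\item[(ii)] The number $\theta$ is algebraic. If $d=1$ or $\Lambda$ is of finite type, it is a Perron number. If $d=1$, its other conjugates have modulus at most $\theta/2+4$.
\item[(iii)] If $\Lambda$ is a Meyer set, then $\theta$ is a Pisot number. The converse holds if $d=1$ or $\Lambda$ is of finite type.
\end{itemize}
\end{teo}

{\bf Remark 1:} The substitution
$$0\mapsto00111100,\qquad 1\mapsto001111,$$
with $L(0)=\sqrt2$ and $L(1)=1$, satisfies Lemma \ref{subst} for $\theta=4+2\sqrt2$. It gives
$$F=\{0,\ \sqrt2,\ 2\sqrt2,\ 2\sqrt2+1,\ 2\sqrt2+2,\ 2\sqrt2+3,\ 2\sqrt2+4,\ 3\sqrt2+4\}.$$
Since $4-2\sqrt2>1$, the factor $\theta$ is not a Pisot number. By (iii), neither $\Lambda$ nor its Cartesian powers are Meyer sets. So both assertions of the conjecture fail in every dimension.

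{\bf Remark 2:} By (i), all large powers of a Perron number are inflation factors. In particular some Salem numbers are. With (ii), this shows that a number has a power which is an inflation factor on the line if and only if it has a power which is a Perron number. Powers cannot be avoided: by (ii), the Perron numbers $N+\sqrt2$, for integers $N\geq13$, are not inflation factors on the line.

{\bf Remark 3:} For $d\geq2$ the converse in (iii) needs finite type, as a construction of Kenyon \cite{Ke} shows. Write $m\in\mz$ as $\sum m_i3^i$ with $m_i\in\{-1,0,1\}$, and put $c(m)=\sum_{m_i=1}3^i$. For $t$ irrational, $\{(m,n+t\,c(m)):m,n\in\mz\}$ is a Delone solution with $\theta=3$. It is not of finite type, since $c(m+1)-c(m)$ is unbounded.

{\bf Remark 4:} For solutions with $d\geq2$ that are not of finite type, Proposition \ref{growth} still shows that $\theta$ is an algebraic integer with no larger conjugate, unless some conjugate has modulus $1$. In that last case we prove only that $\theta$ is algebraic. We also do not determine the best constants in (i) and (ii).
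\medskip

{\it Proof of Theorem \ref{theorem}.}

(i) Cartesian powers of a linearly repetitive solution are linearly repetitive solutions, so we take $d=1$. For $p=1$ we use $\Lambda=\mz$. Let $p\geq2$ and $c_p=\eta^2$, where $0<\eta\leq1/2$ will be chosen small. The constants in $O(\cdot)$ depend only on $p$. The norm of $\theta$ is a nonzero integer, so $1\leq\theta^p\eta^{2(p-1)}\leq(\eta\theta)^p$. Hence $\eta\theta\geq1$.

As in Lind's realization of Perron numbers \cite{Li}, the letters will be lattice vectors surrounding a dominant direction. We proceed in four steps.
\medskip

{\it Step 1: An integer matrix close to rank one.}
The minimal polynomial gives $\theta=\sum_{k=0}^{p-1}a_k\theta^{-k}$, where the integers $a_k$ are, up to sign, the elementary symmetric functions of the conjugates. Thus
$$|a_0-\theta|\leq p\eta^2\theta,\qquad |a_k|\leq2^p\theta(\eta^2\theta)^k.$$
Put $T=\lceil\eta\theta\rceil$, so that $\eta\theta\leq T\leq2\eta\theta\leq\theta$. By Euclidean division, $a_k=\sum_{j=0}^ka_{k,j}T^j$ with integers $0\leq a_{k,j}<T$ for $j<k$ and $|a_{k,k}|\leq|a_k|T^{-k}+1$. Then $a_{0,0}=\theta+O(\eta\theta)$, and all other $a_{k,j}$ are $O(\eta\theta)$.

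Let $r=p(p+1)/2$, denote the standard basis of $\mz^r$ by $(e_{k,j})_{0\leq j\leq k<p}$, and put $e=e_{0,0}$. Define an integer matrix $M$ and a linear form $\ell$ by
$$Me=\sum_{k,j}a_{k,j}e_{k,j},\qquad Me_{k,0}=e_{k-1,0}\ \ (k\geq1),\qquad Me_{k,j}=Te_{k-1,j-1}\ \ (j\geq1),$$
and $\ell(e_{k,j})=T^j\theta^{-k}\in(0,1]$. Then $\ell\circ M=\theta\ell$ and
\begin{equation}\label{rank}
M=\theta E+O(\eta\theta),
\end{equation}
where $E$ is the coordinate projection onto $\mr e$.
\medskip

{\it Step 2: The letters.}
Put $s=2r-1$ and $h_0=h_1=0$, and let $h_2,\dots,h_s$ list the vectors $\pm e_{k,j}$ with $(k,j)\neq(0,0)$. Define
$$u_i=(2^{s+1}-2^i)e+h_i\quad(0\leq i\leq s),\qquad u_{s+1}=0 .$$
These vectors depend only on $p$. They generate $\mz^r$, since $u_0-u_1=e$. Their sum is $Ne$ for a positive integer $N$, and $\ell(u_i)\geq2^s-1>0$ for $i\leq s$. For a word $w=i_1\dots i_m$ over $\{0,\dots,s\}$, put $[w]=u_{i_1}+\dots+u_{i_m}$ and $L(w)=\ell([w])$.
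\medskip

{\it Step 3: Words with prescribed content.}
For $0\leq i\leq s$, the vector $v_i=2u_i-u_0-u_{i+1}$ satisfies $Ev_i=e$. By \eqref{rank} and $\eta\theta\geq1$, the integer vector
$$Mv_i-\lfloor\theta/N\rfloor(u_0+\dots+u_s)$$
is $O(\eta\theta)$. It is therefore an integer combination of $u_0,\dots,u_s$ with coefficients $O(\eta\theta)$. If $\eta$ is small enough in terms of $p$, it follows that $Mv_i$ is an integer combination of $u_0,\dots,u_s$ with all coefficients at least $\theta/(2N)\geq1/(2N\eta)\geq3$. So there is a word $x_i$ with $[x_i]=Mv_i$ which contains every letter, begins with $00$ and ends with $0$.
\medskip

{\it Step 4: The substitution.}
Let $b_0$ be the empty word, let $b_{i+1}=b_ix_ib_i$ for $0\leq i\leq s$, and put $W=b_{s+1}$. By induction, $[b_i]=M(u_0-u_i)$. In particular $[W]=Mu_0$. Each $b_i$ is a prefix and a suffix of $b_j$ for $j\geq i$. We can thus define $\sigma(i)$, for $0\leq i\leq s$, by
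$$W=\sigma(i)\,b_i .$$
Then $[\sigma(i)]=Mu_i$, so $L(\sigma(i))=\theta L(i)$. Every $\sigma(j)$ begins with $b_sx_s$. Hence $\sigma$ is primitive and $\sigma(i)\sigma(j)$ begins with $\sigma(i)b_i=W$. Finally, $\sigma(0)=W$ begins and ends with $x_0$. Lemma \ref{subst} now gives (i).
\bigskip

(ii) The number $\theta$ is algebraic by Proposition \ref{growth}. Assume that $d=1$ or that $\Lambda$ is of finite type. Then there are finitely many contacts, by Proposition \ref{line} in the first case. So $\theta$ is an algebraic integer with no conjugate of larger modulus.
\medskip

{\it Step 1: Conjugates of modulus $\theta$.}
We use the differentiation argument of Thurston \cite{Th}. Let $\theta'=\tau(\theta)$ have modulus $\theta$, let $\varphi\neq0$ be $\tau$-linear, and let $g$ be given by Proposition \ref{conj}. If $[x,y]\subseteq K$, then for all $k$
$$|g(x)-g(y)|=\theta^{-k}|g(\theta^kx)-g(\theta^ky)|\leq C(|x-y|+\theta^{-k}).$$
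Thus $g$ is Lipschitz on a ball inside $K$. By Rademacher's theorem, it has a differential $G$ at some $x\in\inte K$. Choose $a_k\in A_k$ with $x\in\theta^{-k}(a_k+K)$. For $y\in K$,
$$\theta'^{-k}g(y)=g(\theta^{-k}(a_k+y))-g(\theta^{-k}a_k)=\theta^{-k}\big(G(y)+o(1)\big).$$
So $(\theta/\theta')^kg(y)\to G(y)$. As $g$ does not vanish identically on $K$, this forces $\theta'=\theta$. Hence $\theta$ is a Perron number.

When $\theta'=\theta$, the same limit shows that $g=G$ on $K$. Then $\varphi=G$ on $F$, and so on $V$. Applied to the coordinate forms of a $\mq(\theta)$-basis of $V$, this shows that the basis is independent over $\mr$. It spans $\mr^d$, because $K$ has interior. We record for later use:
\begin{equation}\label{basis}
\text{every $\mq(\theta)$-basis of $V$ is a basis of $\mr^d$.}
\end{equation}

{\it Step 2: The distance from $g$ to linear maps.}
Let $d=1$, with the normalization $\{0,1\}\subseteq K\subseteq[0,1]$, and let $\theta'\neq\theta$ be a conjugate. Since $|\theta'|<\theta$, in proving $|\theta'|\leq\theta/2+4$ we may assume that $\theta>8$ and $|\theta'|>1$. Take $g$ as in Proposition \ref{conj}.

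Let $\Ii$ be the family of compact intervals contained in some $\theta^kK$. For $I=[x,y]\in\Ii$ put $|I|=y-x$ and $g[I]=g(y)-g(x)$. Set $\alpha=4/\theta$ and, for $w\in\mc$,
$$\Delta(w)=\sup_{I\in\Ii}\frac{\big|g[I]-w|I|\big|}{|I|+\alpha},\qquad \Delta_*=\inf_{w\in\mc}\Delta(w).$$
These numbers are finite by Proposition \ref{conj}(ii). Suppose that $\Delta_*=0$. Testing on one interval of positive length, we see that a minimizing sequence converges to some $w$, and then $g[I]=w|I|$ for all $I\in\Ii$. The relation $g[\theta I]=\theta'g[I]$ gives $w=0$, which contradicts Proposition \ref{conj}(iii). So $\Delta_*>0$.
\medskip

{\it Step 3: Identical patches reduce this distance.}
By \eqref{hull}, each $J\in\Ii$ of length $2$ contains an interval $[a,a+1]$ with $a\in\bigcup_kA_k$. The increment of $g$ on that interval is $g(1)$, whatever $a$ is. The rest of $J$ consists of at most two intervals of total length $1$. Fix $w\in\mc$ and put $w'=(w+g(1))/2$. We obtain
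$$|g[J]-2w'|\leq(1+2\alpha)\Delta(w),\qquad |w'-w|\leq\tfrac12(1+\alpha)\Delta(w).$$
For $I\in\Ii$ with $|I|<2$, the second inequality gives
$$\big|g[I]-w'|I|\big|\leq\Big(|I|+\alpha+\tfrac12(1+\alpha)|I|\Big)\Delta(w)\leq\Big(\big(\tfrac12+\alpha\big)|I|+2\Big)\Delta(w).$$
Cut an arbitrary $J\in\Ii$ into intervals of length $2$ and one shorter interval. Adding the estimates, we get
$$\big|g[J]-w'|J|\big|\leq\Big(\big(\tfrac12+\alpha\big)|J|+2\Big)\Delta(w).$$
For $J=\theta I$ with $I\in\Ii$, this reads
$$|\theta'|\,\Big|g[I]-\frac{\theta w'}{\theta'}|I|\Big|\leq\Big(\big(\tfrac\theta2+4\big)|I|+2\Big)\Delta(w)\leq\big(\tfrac\theta2+4\big)(|I|+\alpha)\,\Delta(w).$$
Hence $|\theta'|\Delta_*\leq(\theta/2+4)\Delta(w)$ for every $w$. Taking the infimum and dividing by $\Delta_*$ completes the proof of (ii).
\bigskip

(iii) We use two classical results.
\begin{itemize}
\item A Delone set $\Lambda$ is a Meyer set if and only if, for every $\epsilon>0$, the set of $\xi\in\mr^d$ with $\sup_{\lambda\in\Lambda}\dist{\langle\xi,\lambda\rangle}\leq\epsilon$ is relatively dense \cite{Me}, \cite{Mo}.
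\item If $\theta>1$ and $\sum_n\dist{t\theta^n}^2<\infty$ for some real $t\neq0$, then $\theta$ is a Pisot number (Pisot's theorem, see \cite{Sa}).
\end{itemize}
They are linked by the following form of the criterion of \cite{CGM}.

\begin{lem}\label{series}
Let $\xi\in\mr^d$.
\begin{itemize}
\item[(a)] If $\dist{\langle\xi,z\rangle}\leq\epsilon<1/3$ for all $z\in\Lambda-\Lambda$, then $\sum_{n\geq0}l_n(\xi)\leq2\epsilon\,\#F$.
\item[(b)] If $\dist{\theta^n\langle\xi,\mu\rangle}\to0$ for all $\mu\in\Lambda_*$, then $\dist{\langle\xi,\lambda\rangle}\leq\sum_{n\geq0}l_n(\xi)$ for all $\lambda\in\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix $f\in F$. Every finite sum of terms $\theta^nf$ with distinct exponents lies in $\Gamma\subseteq\Lambda-\Lambda$. Let $t_n\in[-\epsilon,\epsilon]$ represent $\theta^n\langle\xi,f\rangle$ modulo $1$, and add the positive $t_n$ one at a time. Each partial sum is within $\epsilon$ of an integer, and each step is at most $\epsilon$. Since $2\epsilon<1-\epsilon$, the partial sums stay in $[0,\epsilon]$. The negative terms are treated in the same way. So $\sum_n|t_n|\leq2\epsilon$, and we sum over $f$.

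(b) For large $k$, Lemma \ref{basic}(i) gives $\lambda=\theta^k\mu+\sum_{n<k}\theta^nf_n$ with $\mu\in\Lambda_*$ and $f_n\in F$. Apply the triangle inequality and let $k\to\infty$.
\end{proof}

Suppose that $\Lambda$ is a Meyer set and pick $f\in F\setminus\{0\}$. A relatively dense set does not lie in a hyperplane, so there is $\xi$ with $\langle\xi,f\rangle\neq0$ and $\dist{\langle\xi,z\rangle}\leq1/4$ on $\Lambda-\Lambda$. By Lemma \ref{series}(a), the series $\sum_n\dist{\theta^n\langle\xi,f\rangle}$ converges. Hence $\theta$ is a Pisot number. (This implication can also be derived from the result of \cite{BM} on coherent sets of frequencies.)

Suppose now that $\theta$ is a Pisot number, and that $d=1$ or $\Lambda$ is of finite type. By \eqref{basis} and Lemma \ref{basic}(ii), a linear change of coordinates puts the finite set $F\cup\Lambda_*$ in $\mz[\theta]^d$. The Minkowski embedding of $\mz[\theta]$ is a lattice. So, for $C$ large enough, the set $H$ of elements of $\mz[\theta]$ whose images under the other embeddings have modulus at most $C$ is relatively dense in $\mr$.

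Let $\kappa\in(0,1)$ bound the moduli of the other conjugates of $\theta$. Elements of $\mz[\theta]$ have integer trace. Thus there is $C'$ such that
$$\dist{\theta^n\langle\xi,x\rangle}\leq C'\kappa^{m+n}\qquad\text{for } m,n\geq0,\quad \xi\in\theta^mH^d,\quad x\in F\cup\Lambda_* .$$
By Lemma \ref{series}(b), $\dist{\langle\xi,\lambda\rangle}\leq C'\kappa^m/(1-\kappa)$ for all $\lambda\in\Lambda$ and all $\xi$ in the relatively dense set $\theta^mH^d$. As $m$ is arbitrary, $\Lambda$ is a Meyer set.
\hfill$\Box$

\begin{thebibliography}{CGM}

\bibitem[BM]{BM} C. Bandt, Y. Meyer, {\it Self-similar Delone sets and Pisot numbers}, arXiv:2608.11867 (2026).

\bibitem[CGM]{CGM} M. I. Cortez, J.-M. Gambaudo, A. Maass, {\it Rotation topological factors of minimal $\mz^d$-actions on the Cantor set}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[DHS]{DHS} F. Durand, B. Host, C. Skau, {\it Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999).

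\bibitem[Fe]{Fe} D.-J. Feng, {\it On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. 18 (2016).

\bibitem[Fr]{Fr} C. Frougny, {\it Representations of numbers and finite automata}, Math. Systems Theory 25 (1992).

\bibitem[HHR]{HHR} K. E. Hare, K. G. Hare, A. Rutar, {\it When the weak separation condition implies the generalized finite type condition}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem[Ke]{Ke} R. Kenyon, {\it Self-replicating tilings}, in Symbolic dynamics and its applications, Contemp. Math. 135, Amer. Math. Soc., 1992.

\bibitem[LW]{LW} J. C. Lagarias, Y. Wang, {\it Tiling the line with translates of one tile}, Invent. Math. 124 (1996).

\bibitem[LS]{LS} J.-Y. Lee, B. Solomyak, {\it Pisot family self-affine tilings, discrete spectrum, and the Meyer property}, Discrete Contin. Dyn. Syst. 32 (2012).

\bibitem[Li]{Li} D. Lind, {\it The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4 (1984).

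\bibitem[MM]{MM} S. Marcus, T. Monteil, {\it Quasiperiodic infinite words: multi-scale case and dynamical properties}, preprint (2006).

\bibitem[Me]{Me} Y. Meyer, {\it Algebraic numbers and harmonic analysis}, North-Holland, 1972.

\bibitem[Mo]{Mo} R. V. Moody, {\it Meyer sets and their duals}, in The mathematics of long-range aperiodic order, Kluwer, 1997.

\bibitem[Sa]{Sa} R. Salem, {\it Algebraic numbers and Fourier analysis}, Heath, 1963.

\bibitem[Th]{Th} W. Thurston, {\it Groups, tilings and finite state automata}, AMS Colloquium Lectures, 1989.

\bibitem[Ze]{Ze} M. Zerner, {\it Weak separation properties for self-similar sets}, Proc. Amer. Math. Soc. 124 (1996).

\end{thebibliography}

\end{document}
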